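# HALF-STRING TRACES AND A CONVERGENT SERIES FOR ALL RESTRICTED POLYHEDRA

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

> We construct the orbital vertex of every restricted polyhedron of closed string field theory directly from its edge lengths. A trace of reparametrised half-string matrices gives only finitely many of these polyhedra. It gives all of them once each matrix may act on a segment of the half-string. We then express the Neumann coefficients as a geometric series in one explicit matrix; they in turn determine the punctures and local coordinates. For $N$ strings the ratio of the series is at most $1-1/(4N^2)$, uniformly over the whole vertex region, and the power of $N$ is optimal for this series. For four strings we obtain the sharp ratio $1/2$.

The classical action of closed string field theory contains a contact interaction for every number $N\ge3$ of strings [1, 2, 3]. Each is an integral over *restricted polyhedra*. Such a polyhedron $\Gamma$ is a connected graph on the oriented sphere, with $N$ faces, vertices of valence at least three, and edge lengths $\ell_e>0$ such that

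(*i*) every face has perimeter $2\pi$;

(*ii*) every simple closed path has length at least $2\pi$.

The strings lie along the faces and overlap across the edges.

Open string fields can be treated as matrices whose indices are half-strings [4]. Antón, Abdurrahman and Bordes [5] carried this description over to closed strings and computed the vertices with $N\le3$. They proposed that the higher interactions are integrals of

$$\mathrm{Tr}\,\big(e^{\lambda_1M}\Psi_1\cdots e^{\lambda_NM}\Psi_N\big),\tag{1}$$

where $M$ generates a reparametrisation. The region of integration was left undetermined. The trace without insertions was evaluated for all $N$, for open strings, in [6].

Later work has mostly described a polyhedral vertex by its local coordinates [7], which come from a Strebel differential [8]. These were found numerically for four and five strings [9], and by machine learning for four [10]. Fırat [11] proposed an expansion in classical conformal blocks and tested it on the quartic vertex. Recently Christian, Mazel, Wang, Yin and Zhang [12] evaluated overlap integrals on ribbon graphs numerically by discretising the string. To our knowledge, none of these methods has a proven error bound that holds for all $N$ and over the whole vertex region. The difficulty is that edges may be arbitrarily short, and up to $N$ of them may meet at a point.

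In this letter we first decide the proposal (1). For $N\ge4$ no region of integration gives the restricted polyhedra, but a modified trace gives every one of them (Theorem 1). Our main result is the evaluation of this trace for all $N$, by a series with a uniform error bound (Theorem 2). We finish with the three- and four-string vertices as examples.

The method compares the strings with a vibrating network of the same shape as $\Gamma$. Square roots of interface Laplacians are used in a similar way as preconditioners in domain decomposition [13]. What we need here, and prove, is a comparison whose constant does not depend on the edge lengths. As in [5], we treat the orbital modes. We write one space-time coordinate and set $\alpha'=1$.

<u>Half-string coordinates and traces</u>. Expand the strings as $X_r(\sigma)=\sum_nx^r_ne^{in\sigma}$, $r=1,\dots,N$. Let $\mathcal K$ be the space of such configurations with norm $\|X\|^2=\sum|x^r_n|^2$, and let $\Omega$ multiply $x^r_n$ by $|n|$. The energy is

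$$\mathcal E(X)=\langle X,\Omega X\rangle=\sum_{r,n}|n|\,|x^r_n|^2 .$$

A product of coherent states has the wave functional $\exp(-\frac12\mathcal E+L-\sum\lambda^r_n\tilde\lambda^r_n)$, with finitely many non-zero $\lambda,\tilde\lambda$ and

$$L=\sum_r\Big[ip_rx^r_0+\sum_{n\ge1}\sqrt{2n}\,\big(\lambda^r_nx^r_n+\tilde\lambda^r_nx^r_{-n}\big)\Big].$$

The vertex is the integral of this functional over the subspace $\mathcal K_\Gamma$ of configurations that agree across the edges. The constant mode gives momentum conservation. With the usual normalisation to the vacuum,

$$V_\Gamma=\delta\Big(\sum p_r\Big)\exp\Big(\tfrac12\langle L^2\rangle-\sum\lambda^r_n\tilde\lambda^r_n\Big),\qquad C^{rs}_{nm}=\big\langle x^r_n\,\overline{x^s_m}\big\rangle .\tag{2}$$

The covariance $C$ is the inverse of the form $\mathcal E$. Precisely, it is the inner product of the functionals $x^r_n$ on the Hilbert space of $X\in\mathcal K_\Gamma$ with zero mean and norm $\mathcal E^{1/2}$. We take (2) as the definition of the integral for any pattern of overlaps, including the traces below.

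A string field becomes a matrix $\Psi[Y,Y']$ on setting $Y(\sigma)=X(\sigma)$ and $Y'(\sigma)=X(-\sigma)$ for $0\le\sigma\le\pi$. Up to a linear change of variables, these are the matrices of [5]. An orientation-preserving bi-Lipschitz map $\phi$ of the circle acts by $(U_\phi\Psi)[X]=\Psi[X\circ\phi]$. This includes $e^{\lambda M}$, rigid rotations, and reparametrisations of either half.

For an interval $I\subseteq[0,\pi]$, let $\Psi_I$ be the matrix that acts as $\Psi$ on the part of the half-string over $I$, rescaled affinely, and as the identity on the rest. Call the polyhedron with two vertices joined by $N$ edges of length $\pi$ a *star*. There are $(N-1)!/2$ stars with labelled faces.

**Theorem 1.** *(a) If $\mathrm{Tr}\prod_rU_{\phi_r}\Psi_r$, in any order, is the vertex of a restricted polyhedron, then that polyhedron is a star.*

*(b) For every restricted polyhedron there are an ordering of the strings, intervals $I_r$ and piecewise linear maps $\phi_r$ such that*

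$$V_\Gamma=\mathrm{Tr}\,\big[(U_{\phi_1}\Psi_1)_{I_1}\cdots(U_{\phi_N}\Psi_N)_{I_N}\big].\tag{3}$$

For (a), note that the numbers $\sqrt{|nm|}\,C^{rs}_{nm}$, $n,m\ne0$, form the orthogonal projector onto the allowed configurations, taken modulo a constant on each string. The vertex therefore determines this space. A bump on a short piece of an edge is non-constant on just the two arcs glued there, so the space determines the gluing.

In the trace, each string consists of two arcs glued to its two neighbours. Hence $\Gamma$ has two vertices and $N$ edges, with lengths $\ell_1,\dots,\ell_N$ in cyclic order. Condition (*i*) gives $\ell_r+\ell_{r+1}=2\pi$, so $\ell_r=\ell_{r+2}$. Condition (*ii*), applied to the edges $r$ and $r+2$, gives $\ell_r\ge\pi$. Thus all the lengths equal $\pi$.

For (b), we use a consequence of (*ii*). The edges separating a non-empty proper set of faces from the other faces contain a simple closed path, so

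$$\text{every such set of faces has boundary of length at least }2\pi.\tag{4}$$

Suppose the boundary of face $r$ visits a vertex twice. Then some simple closed curve through this vertex and the interior of the face has edges on both sides. There are no univalent vertices, so each side contains a further face. These two groups of faces share edges only with face $r$. Their boundaries then have total length at most $2\pi$, contradicting (4). So every face is bounded by a simple closed path, and $\Gamma$ is loopless and 2-connected.

We now quote two facts about such a plane graph, with a chosen edge $e_0$.

- Its vertices can be given distinct heights, with the ends of $e_0$ lowest and highest, so that every other vertex has both a higher and a lower neighbour [14].
- Each face is then bounded by two rising paths with common ends. The dual graph, with all edges crossed from the same side, has no directed cycle once the dual of $e_0$ is removed [15].

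Extend the height linearly along the edges, with range $[0,\pi]$. Direct each dual edge from the face whose oriented boundary falls along it to the face whose boundary rises. Number the faces compatibly with these directions, ignoring $e_0$. Let $I_r$ be the range of heights on face $r$. Let $\phi_r$ take $\sigma$ to a new angle, in which the height rises linearly on the first half of the string and falls linearly on the second.

At a generic height $y$, each face with $y\in I_r$ has one rising and one falling point. The overlaps of $\Gamma$ join these faces into directed cycles of the dual graph. Every such cycle uses $e_0$, so there is only one, and it visits the faces in increasing order. This is exactly how (3) contracts the point $y$ of the half-string. The two sides of (3) thus have the same overlaps and the same integrand, which proves the theorem. ∎

The vertex region has dimension $2N-6$, so for $N\ge4$ the ansatz (1) reaches only finitely many of its points. This does not affect on-shell uses of (1), where the local coordinates drop out. In (3) the integration variables are the edge lengths, subject to (*i*) and (*ii*).

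<u>Modes of a polyhedron</u>. To evaluate (3) we need a replacement for the half-string modes. We identify $\mathcal K_\Gamma$ with $L^2(\Gamma,dx/\pi)$ and use the eigenfunctions of $\Delta=-d^2/dx^2$ on $\Gamma$. The vertex conditions are those of Kirchhoff: functions are continuous and their outgoing derivatives sum to zero. The form domain of $\Delta$ is $H^1(\Gamma)$, which consists of the elements of $\mathcal K_\Gamma$ that are in $H^1$ on every string. On this domain $\|\Omega X\|=\|\Delta^{1/2}X\|$.

Exchanging the two sides of every edge splits a configuration into an even part, lying in $\mathcal K_\Gamma$, and an odd part. For $t>0$ put $\|g\|_t^2=\|g'\|^2+t^2\|g\|^2$, with derivatives taken edge by edge. The even and odd parts are orthogonal in this norm. On either of them it equals $\frac1\pi\int_\Gamma(g'^2+t^2g^2)\,dx$.

The following estimate says that strings which nearly overlap are close to a configuration that overlaps exactly.

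**Lemma.** *Let $S$ be the set of edges outside a spanning tree of $\Gamma$, and put*

$$\gamma_t=\frac2\pi\sum_{e\in S}\coth\frac{t\ell_e}2 .\tag{5}$$

*Let $g$ be real and in $H^1$ on each string, and let $g_0$ be its $\|\cdot\|_t$-orthogonal projection onto $H^1(\Gamma)$. Write $g-g_0=f+u$, with $f$ even and $u$ odd. Then*

$$\|f\|_t\le\gamma_t\|u\|_t.\tag{6}$$

Orthogonality to $H^1(\Gamma)$ means that $f''=t^2f$ on each edge and that the outgoing derivatives of $f$ sum to zero at each vertex. Put $\tilde u=f'/t$, so that $\|\tilde u\|_t=\|f\|_t$. Integration by parts gives

$$\pi\|f\|_t^2=-t\sum_v\sum_jf_j\tilde u_j ,\tag{7}$$

where $j$ labels the edges leaving the vertex $v$, in cyclic order.

We may assume all vertices trivalent. Indeed, resolve any other vertex into a planar trivalent tree with edges of length zero. Give each new corner the value of $g-g_0$ at the corresponding old corner, and define $\tilde u$ on the new edges by $\sum_j\tilde u_j=0$. The two ends of a new edge cancel in (7).

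Let $b_j$ be the value of $g-g_0$ at the corner between edges $j$ and $j+1$. Then $f_j=(b_j+b_{j-1})/2$ and $u_j=(b_j-b_{j-1})/2$. Hence $\sum u_j=0$, $f_1-f_3=-u_2$ and $f_2-f_3=u_1$, so that

$$\sum_jf_j\tilde u_j=u_1\tilde u_2-u_2\tilde u_1 .$$

Consider $q(u)=\sum_j\kappa_ju_j^2$ on the plane $\sum u_j=0$. In the variables $u_1,u_2$ its determinant is $\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1$. If $q$ is positive and this determinant is at least one, Hadamard's inequality gives

$$|u_1\tilde u_2-u_2\tilde u_1|\le\sqrt{q(u)\,q(\tilde u)} .\tag{8}$$

Both conditions hold when $\kappa_j=\cot\alpha_j$ and the $\alpha_j$ are the angles of a triangle. The determinant is then exactly one, and $\kappa_1+\kappa_3>0$. (This is the Neuberg–Pedoe inequality [16].)

To choose the angles, cut every edge of $S$ at its midpoint. The result is a tree with $2|S|$ legs. Give each of the two legs coming from $e$ the angle

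$$\alpha_e=\gamma_t^{-1}\coth(t\ell_e/2).$$

These angles add up to $\pi$. At any vertex, give each outgoing edge the sum of the angles of the legs reached through it. The three angles at each vertex then add up to $\pi$.

An inner edge has angles $\alpha$ and $\pi-\alpha$ at its two ends. Both are at least $1/\gamma_t$, so $|\cot\alpha|\le\gamma_t$. The edge contributes to $\sum_vq_v(u)$ the amount

$$\cot\alpha\,\big[u(0)^2-u(\ell)^2\big]=-2\cot\alpha\int_0^\ell uu'\le\frac{\gamma_t}t\int_0^\ell(u'^2+t^2u^2).$$

A leg contributes

$$\cot\alpha_e\,u(0)^2\le\gamma_t\tanh\frac{t\ell_e}2\;u(0)^2\le\frac{\gamma_t}t\int_0^{\ell_e/2}(u'^2+t^2u^2).$$

The last step follows by minimising the integral with the far end free. Therefore $\sum_vq_v(u)\le\pi\gamma_t\|u\|_t^2/t$, and the same holds for $\tilde u$. Equations (7) and (8) and the Cauchy–Schwarz inequality give $\|f\|_t^2\le\gamma_t\|u\|_t\|f\|_t$. ∎

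Short edges make (5) large only if they belong to $S$. Condition (*ii*) lets us avoid them. In the dual graph, (*i*) and (4) are the degree and cut constraints of the Held–Karp relaxation of the travelling salesman problem. We borrow from that setting the use of spanning trees [17].

Go through the edges in order of decreasing length. Put an edge in $S$ whenever it joins two faces not yet connected through $S$. Then $S$ is dual to a spanning tree of the dual graph. So $|S|=N-1$, and the complement of $S$ is a spanning tree of $\Gamma$.

Let $m(\epsilon)$ be the number of clusters of faces connected across edges of length at least $\epsilon$. Exactly $m(\epsilon)-1$ edges of $S$ are shorter than $\epsilon$. If $m(\epsilon)\ge2$, applying (4) to each cluster gives $\sum_{\ell_e<\epsilon}\ell_e\ge\pi m(\epsilon)$. Since $\Gamma$ has at most $3N-6$ edges,

$$\sum_{e\in S}\frac1{\ell_e}=\int_0^\infty\frac{m(\epsilon)-1}{\epsilon^2}\,d\epsilon\le\frac1\pi\sum_{e\in\Gamma}\ell_e\int_{\ell_e}^\infty\frac{d\epsilon}{\epsilon^2}\le\frac{3N-6}\pi .$$

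Using $\coth y\le1+1/y$, we find for every restricted polyhedron

$$\gamma_t\le\frac2\pi\Big(1+\frac3\pi\Big)(N-1)<\frac54(N-1),\qquad t\ge2.\tag{9}$$

We can now compare $\Omega$ with a function of $\Delta$. For $\mu\ge0$ define

$$F(a)=\frac a{\sqrt{a+\mu^2}}=\frac2\pi\int_0^\infty\frac{a\,ds}{a+\mu^2+s^2},\qquad K=\sqrt{1+\mu^2}\,F(\Delta).\tag{10}$$

Suppose (6) holds with one constant $\gamma$ for all $t>\mu$. For a non-negative operator $T$, the spectral theorem gives

$$m_T\equiv t^2\Big\langle X,\frac T{T+t^2}X\Big\rangle=\min_g\big\{\langle g,Tg\rangle+t^2\|X-g\|^2\big\}.$$

Take a real $X\in\mathcal K_\Gamma$. The problems for $T=\Omega^2$ and $T=\Delta$ have the same functional, and the second has fewer competitors. So $m_{\Omega^2}\le m_\Delta$.

Conversely, decompose the minimiser for $\Omega^2$ as $g_0+f+u$, as in the Lemma. Then

$$m_{\Omega^2}=P^2+\|u\|_t^2,\qquad P^2=\|(g_0+f)'\|^2+t^2\|X-g_0-f\|^2.$$

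Using $g_0$ as a competitor for $\Delta$,

$$m_\Delta\le(P+\|f\|_t)^2\le(P+\gamma\|u\|_t)^2\le(1+\gamma^2)\,m_{\Omega^2}.$$

Integrating as in (10), with $t^2=\mu^2+s^2$, gives $F(\Omega^2)\le F(\Delta)\le(1+\gamma^2)F(\Omega^2)$ as forms on $\mathcal K_\Gamma$. Because $\Omega$ has integer spectrum, we also have $F(\Omega^2)\le\Omega\le\sqrt{1+\mu^2}\,F(\Omega^2)$. Hence

$$c\,\langle X,KX\rangle\le\mathcal E(X)\le\langle X,KX\rangle,\qquad c=\frac1{(1+\gamma^2)\sqrt{1+\mu^2}} .\tag{11}$$

In particular the two forms have the same domain. For $\mu=2$, equation (9) gives $1+\gamma^2\le25N^2/16$. Since $25\sqrt5/16<4$, we may take $c=1/(4N^2)$.

<u>Matrix representation of the vertices</u>. Let $\xi_j$ be real orthonormal non-constant eigenfunctions of $\Delta$, with $K\xi_j=\omega_j\xi_j$. The matrix relating the modes of the polyhedron to those of the strings is

$$B^r_{nj}=\omega_j^{-1/2}\,(\xi_j)^r_n .$$

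It generalises the matrix that relates full and half-string modes in [5].

Only $G=BB^\dagger$ will be needed, and it can be written without finding the eigenfunctions. We have

$$\frac1{F(a)}=\frac\mu a+\frac1{\mu+\sqrt{a+\mu^2}}=\frac\mu a+\frac2\pi\int_\mu^\infty\frac{\sqrt{t^2-\mu^2}}t\,\frac{dt}{a+t^2}.$$

Therefore

$$G=\frac1{\sqrt{1+\mu^2}}\Big[\mu\,G(0)+\frac2\pi\int_\mu^\infty\frac{\sqrt{t^2-\mu^2}}t\,G(t)\,dt\Big],\tag{12}$$

$$G^{rs}_{nm}(t)=\frac1{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}e^{-in\sigma+im\sigma'}\Big[\mathcal G_t(\sigma_r,\sigma'_s)-\frac1{\pi Nt^2}\Big]d\sigma\,d\sigma' .\tag{13}$$

Here $\sigma_r$ is the point of $\Gamma$ at position $\sigma$ on string $r$, and $G(0)$ is the limit $t\to0$. The function $\mathcal G_t$ is the kernel of $(\Delta+t^2)^{-1}$ with respect to length. Separating the functions that vanish at all vertices from those that solve the homogeneous equation on each edge, one finds

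$$\mathcal G_t(x,y)=\frac{\sinh(tx_<)\sinh t(\ell_e-x_>)}{t\sinh t\ell_e}+\sum_{v,v'}\eta_v(x)\,(\Lambda^{-1})_{vv'}\,\eta_{v'}(y).\tag{14}$$

The first term is present only when $x$ and $y$ lie on the same edge $e$. The function $\eta_v$ equals $\sinh t(\ell_e-x)/\sinh t\ell_e$ at distance $x$ along an edge $e$ leaving $v$, and vanishes on the other edges. The matrix $\Lambda$ has at most $2N-4$ rows:

$$\Lambda_{vv}=\sum_{e\ni v}t\coth t\ell_e,\qquad \Lambda_{vv'}=-\sum_{e\text{ joining }v,v'}\frac t{\sinh t\ell_e}.$$

The integrals in (13) are integrals of exponentials. So each entry of $G$ is given by a single integral of an elementary function of the edge lengths.

**Theorem 2.** *Let $\Gamma$ be any restricted polyhedron with $N$ faces. Take $\mu=2$ and $c=1/(4N^2)$. Then the vertex (2), (3) has*

$$C=\sum_{j=0}^\infty G\,(1-\Omega G)^j .\tag{15}$$

*The sum $C_k$ of the first $k$ terms satisfies, as a quadratic form,*

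$$0\le C-C_k\le(1-c)^k\,C .\tag{16}$$

*For $N=3$ and $N=4$ the same holds with $\mu=0$ and $c=\sin^2(\pi/N)$, and these constants are sharp.*

By (11), the finite-energy configurations of zero mean are exactly $X=By$ with $y$ square summable. Their energy is $y^TWy$, where $W=B^\dagger\Omega B$ satisfies $c\le W\le1$. Thus $C=BW^{-1}B^\dagger$. Expanding $W^{-1}=\sum_j(1-W)^j$ gives (15). The remainder is

$$C-C_k=B\,(1-W)^k\,W^{-1}B^\dagger,$$

which gives (16). The last sentence of the theorem is proved in the examples below. ∎

The matrix products in (15) can also be truncated uniformly. On a connected graph of total length $\mathcal L$, the first non-zero eigenvalue of $\Delta$ is at least $\pi^2/\mathcal L^2$ [18]. Here $\mathcal L=\pi N$, so $\|\Omega G\|=\|\Delta^{1/2}K^{-1}\|\le N$, with the constant mode omitted.

Let $\Omega_R$ keep only the modes $|n|\le R$, and let $C_k^R$ be $C_k$ with $\Omega$ replaced by $\Omega_R$. Then $\|G(\Omega-\Omega_R)G\|\le N^2/R$. Replacing the factors one at a time changes the $j$-th term by at most $j(N+1)^{j-1}N^2/R$. Hence

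$$\|C_k-C_k^R\|\le k\,(N+1)^k/R .\tag{17}$$

This bound is crude, but it does not depend on $\Gamma$. The entries of $C_k^R$ with $|n|,|m|\le R$ involve only finite matrices.

We next compare (15) with the conformal description of LeClair, Peskin and Preitschopf [7]. Glue a unit disc into each face. The result is a Riemann sphere, and the embeddings $z=h_r(w)$ of the discs are the Strebel local coordinates, with punctures $z_r=h_r(0)$. Place $z=\infty$ on $\Gamma$ for the moment, and define the Neumann coefficients by

$$\log\frac{h_r(w)-h_s(w')}{(w-w')^{\delta_{rs}}}=\sum_{n,m\ge0}\mathcal N^{rs}_{nm}\,w^nw'^m .$$

The Dirichlet integral of the harmonic extension of $X$ into the discs is $2\pi\mathcal E(X)$. Every finite-energy function on the sphere is the orthogonal sum of such an extension and a function vanishing on $\Gamma$. The vertices cause no difficulty, since isolated points are removable for finite-energy functions.

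Consequently, on sources of total charge zero, $C$ is the covariance defined by $-\log|z-z'|$. Take its Fourier coefficients on the circles $|w|=\varrho<1$ and let $\varrho\to1$. The corresponding functionals converge in the dual energy norm. For $n,m\ge1$ and $\sum p_s=0$ this gives

$$C^{rs}_{n,-m}=-\tfrac12\mathcal N^{rs}_{nm},\qquad C^{rs}_{nm}=\frac{\delta_{rs}\delta_{nm}}{2n},\qquad\sum_sC^{rs}_{n0}\,p_s=-\tfrac12\sum_s\mathcal N^{rs}_{n0}\,p_s,\tag{18}$$

and $\sum p_rp_sC^{rs}_{00}=-\sum p_rp_s\,\mathrm{Re}\,\mathcal N^{rs}_{00}$. The $\lambda\tilde\lambda$ terms in (2) cancel, and what remains is the vertex of [7].

Since $C^{rr}_{nn}=1/(2|n|)$, equation (16) and the Cauchy–Schwarz inequality give a simple error estimate. *After $k$ terms, every normalised coefficient $\sqrt{nm}\,\mathcal N^{rs}_{nm}$ has absolute error at most $(1-c)^k$, whatever the mode numbers and edge lengths.*

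The series also solves the Strebel problem for given edge lengths. The combinations in (18) are Möbius invariant, so we may pass to the frame $z_1=0$, $h_1'(0)=1$, $z_N=\infty$. For $r,s<N$ put $E^{rs}_n=-2(C^{rs}_{n0}-C^{rN}_{n0})$. This is $\mathcal N^{rs}_{n0}$ in the new frame. In particular $E^{rs}_1=h_r'(0)/(z_r-z_s)$ for $r\ne s$. Hence

$$z_r=-\frac1{E^{1r}_1},\qquad h_r'(0)=z_rE^{r1}_1\qquad(1<r<N),$$

$$h_r(w)=z_r+h_r'(0)\,w\,\exp\sum_{n\ge1}E^{rr}_nw^n\qquad(r<N).\tag{19}$$

The map $h_N$ follows by relabelling. The mapping radii are $|h_r'(0)|$. The Strebel differential is $-(dw/w)^2$ in each disc, so its accessory parameters are $h_r''(0)/h_r'(0)^2$.

As a first example take the star. Decompose the functions on its edges as $Y_r(\sigma)=e^{ir\theta}\chi(\sigma)$, with $\theta=2\pi j/N$. Let $\Delta_{\rm Neu}$ and $\Delta_{\rm Dir}$ be the Neumann and Dirichlet Laplacians on $[0,\pi]$. String $r$ consists of $Y_r$ and $Y_{r+1}$. Splitting it into its parts even and odd in $\sigma$ shows that, in this sector, $\mathcal E$ is the form

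$$\cos^2\frac\theta2\,\sqrt{\Delta_{\rm Neu}}+\sin^2\frac\theta2\,\sqrt{\Delta_{\rm Dir}} .\tag{20}$$

The operator $\Delta$ reduces to $\Delta_{\rm Neu}$ for $\theta=0$ and to $\Delta_{\rm Dir}$ otherwise. So (11) holds for the star with $\mu=0$ and $c=\sin^2(\pi/N)$.

Now take $\theta=2\pi/N$ and $\chi=\min\{1,\sigma/\epsilon,(\pi-\sigma)/\epsilon\}$, and let $\epsilon\to0$. The Neumann term stays bounded, by the scale invariance of the energy. The Dirichlet term diverges, because the odd extension of $\chi$ tends to a step function. Since $F(a)-\sqrt a$ is bounded, any constant for which (11), or equivalently (16), holds must satisfy

$$c\le\frac{\sin^2(\pi/N)}{\sqrt{1+\mu^2}} .$$

Thus the power $N^{-2}$ in Theorem 2 cannot be improved for this series, and the constants stated for $N=3,4$ cannot be increased.

For $N=3$ the star is the only restricted polyhedron. Its local coordinates are $h_r=e^{2\pi ir/3}[(1+w)/(1-w)]^{2/3}$. On conserved momenta they give $C_{00}=\frac12\ln\frac{27}{16}$. The three-tachyon vertex is therefore $\exp(-\frac14\ln\frac{27}{16}\sum p_r^2)$, which is the result of [5] after changing to $\alpha'=\frac12$.

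This provides a check on the first term of (15). The modes $\sqrt{2/3}\,e^{\pm2\pi ir/3}\sin j\sigma$ give $G_{00}=\frac2{\pi^2}\sum_{j\text{ odd}}j^{-3}$. The bound $G\le C\le\frac43G$, which is (16) with $k=1$, then reads

$$\frac{7\zeta(3)}{4\pi^2}\le\frac12\ln\frac{27}{16}\le\frac{7\zeta(3)}{3\pi^2},$$

that is, $0.213\le0.262\le0.284$ to three decimals.

For $N=4$ the restricted polyhedra other than stars are tetrahedra whose opposite edges have equal lengths $\ell_1,\ell_2,\ell_3$, with $\sum\ell_j=2\pi$ and $\ell_j\le\pi$ [1]. We show that (6) holds for them with constant $1$, for every $t>0$.

The three half-turns of the tetrahedron generate $\mathbb Z_2\times\mathbb Z_2$, and it is enough to treat one character of this group at a time. The $j$-th half-turn reverses the edges of length $\ell_j$ and exchanges their sides. If it acts as $+1$, then $u$ and $\tilde u$ are odd about the midpoints of those edges. If it acts as $-1$, they are even.

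Put $\tau_j=\tanh(t\ell_j/2)$. On each half-edge, $\int(u'^2+t^2u^2)\ge t\kappa_ju_j^2$, where $\kappa_j=1/\tau_j$ in the odd case and $\kappa_j=\tau_j$ in the even case. The same holds for $\tilde u$. For the trivial character, the determinant of $q$ is at least $3$. For the character $(+,-,-)$ it is

$$\frac{\tau_2+\tau_3}{\tau_1}+\tau_2\tau_3\ge1 ,$$

because $\ell_1\le\ell_2+\ell_3$ and $\tanh$ is increasing and subadditive. The other two characters are obtained by permutation.

So (8) applies, and (7) gives $\|f\|_t\le\|u\|_t$. Equation (11) then holds with $\mu=0$ and $c=\frac12$, completing the proof of Theorem 2. Over the whole quartic vertex region, $k$ terms of (15) have relative error at most $2^{-k}$ in the sense of (16).

<u>Conclusions</u>. Every restricted polyhedron is a single trace of reparametrised half-string matrices, provided each matrix may act on a segment of the half-string. Without this freedom only the stars occur. For every $N$, the matrix (12) determines the orbital vertex, the punctures and the local coordinates through a series that converges uniformly over the vertex region.

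Planarity and condition (*ii*) entered the convergence proof only in the bound on $\gamma_t$. The series (15), with $\mu=2$, therefore gives the covariance for any ribbon graph with perimeters $2\pi$, of any genus. If the graph obeys (*ii*) and has $V$ vertices, take a spanning tree of least length. Each edge of $S$ is then the longest edge on a closed path with at most $V$ edges, so $\ell_e\ge2\pi/V$. The convergence is again uniform at fixed genus and $N$.

We have not given an oscillator construction of the ghosts, nor performed the integrals over edge lengths. The ghost correlators and antighost insertions are fixed by the local coordinates (19) in the standard way [3, 7]. We do not know whether $\mu=0$ and $c=\sin^2(\pi/N)$ work for all restricted polyhedra with $N\ge5$.

**References**

[1] M. Saadi and B. Zwiebach, Ann. Phys. 192 (1989) 213.

[2] T. Kugo, H. Kunitomo and K. Suehiro, Phys. Lett. B226 (1989) 48; T. Kugo and K. Suehiro, Nucl. Phys. B337 (1990) 434.

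[3] B. Zwiebach, Nucl. Phys. B390 (1993) 33.

[4] J. Bordes, H.-M. Chan, L. Nellen and S. T. Tsou, Nucl. Phys. B351 (1991) 441.

[5] F. Antón, A. Abdurrahman and J. Bordes, *Half-string approach to closed string field theory*, hep-th/9305166.

[6] J. Bordes, A. Abdurrahman and F. Antón, *N-string vertices in string field theory*, hep-th/9306029.

[7] A. LeClair, M. E. Peskin and C. R. Preitschopf, Nucl. Phys. B317 (1989) 411.

[8] A. Belopolsky and B. Zwiebach, *Off-shell closed string amplitudes: towards a computation of the tachyon potential*, hep-th/9409015.

[9] N. Moeller, *Closed bosonic string field theory at quartic order*, hep-th/0408067; *Closed bosonic string field theory at quintic order*, hep-th/0609209.

[10] H. Erbin and A. H. Fırat, *Characterizing 4-string contact interaction using machine learning*, arXiv:2211.09129.

[11] A. H. Fırat, *Bootstrapping closed string field theory*, arXiv:2302.12843.

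[12] S. Christian, B. Mazel, Y. Wang, X. Yin and Y. Zhang, *Bosonic string amplitudes from ribbon graphs*, arXiv:2609.17660.

[13] M. Arioli, D. Kourounis and D. Loghin, IMA J. Numer. Anal. 33 (2013) 318.

[14] A. Lempel, S. Even and I. Cederbaum, in *Theory of Graphs* (Gordon and Breach, 1967), p. 215.

[15] P. Rosenstiehl and R. E. Tarjan, Discrete Comput. Geom. 1 (1986) 343; R. Tamassia and I. G. Tollis, ibid. 321.

[16] D. Pedoe, Proc. Cambridge Philos. Soc. 38 (1942) 397.

[17] M. Held and R. M. Karp, Oper. Res. 18 (1970) 1138.

[18] S. Nicaise, Bull. Sci. Math. 111 (1987) 401.
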